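# A Short Proof of the Constant-Depth Bounds for Generating Quasigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Grochow, Levet, and Weiß (*TheoretiCS*, 2025) proved that Isomorphism, Membership, and Minimum Generating Set (MGS) for quasigroups, given by multiplication tables, have constant-depth circuits of quasipolynomial size. Their proofs rest on two separate results: a probabilistic theorem on cube generating sequences, and a quasigroup version of the Babai–Szemerédi Reachability Lemma. We replace both by one double count. This gives short, self-contained proofs, with the original parameters, that:

- Quasigroup Isomorphism is in $\exists^{\log^2 n}\forall^{\log n}\exists^{\log n}\mathsf{DTISP}(\mathrm{polylog}(n),\log n)$, and has circuits of depth 4 and size $n^{O(\log n)}$;
- the decision version of MGS is in the same class, and Membership needs only the first quantifier.

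A weighted form of the count also gives quasipolynomial-size circuits of depth 3 for Quasigroup Isomorphism and the decision version of MGS.

## 1 Introduction

The classical way to test two groups of order $n$ for isomorphism is to find $O(\log n)$ generators of one and try all their images in the other. The method does not need associativity, so it also applies to quasigroups [Mil78]. Chattopadhyay, Torán, and Wagner [CTW13] showed that each trial can be checked in depth $O(\log\log n)$, and deduced that Graph Isomorphism has no $\mathsf{AC}^0$ reduction to Quasigroup Isomorphism. Collins, Grochow, Levet, and Weiß [CGLW25] then brought the depth down to a constant.

The purpose of this paper is to prove their theorem from first principles with less machinery. Throughout, we abbreviate
$$\mathcal D=\mathsf{DTISP}(\mathrm{polylog}(n),\log n).$$

**Theorem 1.1** ([CGLW25, §6]). *Quasigroup Isomorphism lies in $\exists^{\log^2 n}\forall^{\log n}\exists^{\log n}\mathcal D$. It has circuits of depth 4 and size $n^{O(\log n)}$, and so lies in $\mathsf{quasiAC}^0$.*

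**Generating quasigroups.** Their other two main results on quasigroups concern generation. They rule out the $\exists^{\log^2 n}\mathsf P$-completeness of MGS conjectured in [PY96], at least under $\mathsf{quasiAC}^0$ reductions. In [CGLW25] these results use a different tool from Theorem 1.1. Here they come from the same lemma.

**Theorem 1.2** ([CGLW25, §7.2]). *For quasigroups:*

*(a) Membership lies in $\exists^{\log^2 n}\mathcal D$.*

*(b) The decision version of MGS lies in $\exists^{\log^2 n}\forall^{\log n}\exists^{\log n}\mathcal D$.*

*(c) A minimum generating set can be computed in $\mathsf{quasiAC}^0$, and also in space $O(\log^2 n)$.*

We do not revisit the results of [CGLW25] that are specific to groups, semigroups, or general magmas.

**An additional result.** Our method also removes one layer of gates, at the price of a larger quasipolynomial size.

**Theorem 1.3.** *Quasigroup Isomorphism and the decision version of MGS for quasigroups lie in $\exists^{\log^2 n}\forall^{\log^2 n}\mathcal D$. They have circuits of depth 3, size $n^{O(\log^2 n)}$, and bottom fan-in $O(\log^3 n)$.*

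### 1.1 Methods

Let $K$ be a subset of a quasigroup $Q$. Each equation $uy=v$ has exactly one solution $y$, so
$$\sum_{y\in Q}|K\cap Ky|=|K|^2 .$$
An element $y$ is useful whichever side of the average it falls on.

- If $|K\cap Ky|$ is at most average, then replacing $K$ by $K\cup Ky$ takes the uncovered fraction of $Q$ from $\delta$ to at most $\delta^2$.
- If $|K\cap Ky|$ is above average, then $uy=v$ for some $u,v\in K$. This one equation certifies that $K$ generates $y$.

The first case covers $Q$ in $O(\log n)$ steps, which is all that Theorem 1.1 needs. The second case lets us reach, from any prescribed generators, an element to which the first case applies. That gives Theorem 1.2.

Compared with [CGLW25], the savings are as follows.

1. For isomorphism, a few lines of counting replace the probabilistic theorem [CTW13, Theorem 3.3]. The test itself is that of [CTW13, CGLW25], except that only one of the two guessed sequences is checked for generation.
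2. For generation, no separate doubling argument is needed. Neither are straight-line programs or the "cube-like" sets of quotients used there. Ordinary cubes serve for all three problems.
3. Our verifiers never divide. The Membership verifier of [CGLW25] checks that an element is a product, left quotient, or right quotient of two quotients of subproducts. Ours checks that two subproducts are equal.

### 1.2 Prior work

**Cubes.** Cube generating sequences for groups go back to Erdős and Rényi [ER65], and were carried over to quasigroups, with arbitrary parenthesization, in [CTW13]. The greedy argument that squares the uncovered fraction is due, for groups, to Babai and Erdős [BE82]. Chen and Li [CL26, §2.4] use the same step in quasigroups for another purpose. The exponential weights in Section 5 adapt the potential function that Guruswami, Håstad, Sudan, and Zuckerman [GHSZ02] used for list-decodable codes.

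**Membership.** The idea of leaving a set at a point where it fails to be closed comes from the Reachability Lemma of Babai and Szemerédi [BS84]. Fleischer [Fle22] applied that lemma to constant-depth membership testing in groups, and [CGLW25] extended it to quasigroups. In a group, the lemma yields a cube $K$ such that $K^{-1}K$ is the whole group, and $K^{-1}K$ is again a cube. Without associativity this last step is unavailable. Our contribution here is to observe that the arguments of [BE82] and [BS84] can be run as one, so that it is never needed.

**Isomorphism testing.** Grochow, Kardeş, and Levet [GKL26, Theorem 3.1] gave depth-3 circuits of quasipolynomial size and polylogarithmic bottom fan-in for Group Isomorphism. We know of no earlier depth-3 bound for quasigroups. Recent improvements in sequential running time (see [CL26] and the references there) do not by themselves give constant depth.

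## 2 Preliminaries

### 2.1 Algebra and Combinatorics

Logarithms are to base 2, and $[k]=\{1,\dots,k\}$.

**Quasigroups.** A *quasigroup* is a finite nonempty set $G$ with a multiplication for which all maps $x\mapsto ax$ and $x\mapsto xa$ are bijections. For $X\subseteq G$, let $\langle X\rangle$ be the smallest subset that contains $X$ and is closed under multiplication. Multiplication on either side by an element of $\langle X\rangle$ maps this finite set injectively into itself, and hence permutes it. So for nonempty $X$, the set $\langle X\rangle$ is the sub-quasigroup generated by $X$. In particular,
$$u,v\in\langle X\rangle\ \text{ and }\ uy=v\quad\Longrightarrow\quad y\in\langle X\rangle. \tag{1}$$

**Cubes.** Let $z=(z_1,\dots,z_k)$ be a sequence in $G$. An *index set* is a nonempty set $I=\{i_1<\dots<i_r\}\subseteq[k]$. Its *subproduct* is
$$z_I=(\cdots((z_{i_1}z_{i_2})z_{i_3})\cdots)z_{i_r}.$$
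The *cube* of $z$ is the set of all its subproducts. If $z$ has cube $K$ and we append some terms, one of which is $y$, then the new cube contains $K\cup Ky$. The letters $I,J,L,M$ always denote index sets.

**Algorithmic problems.** Quasigroups are given by multiplication tables. We write $n$ for the largest order in the input, and assume $n\ge2$.

- *Quasigroup Isomorphism:* given $G$ and $H$, decide whether $G\cong H$.
- *Membership:* given $G$, $X\subseteq G$, and $x\in G$, decide whether $x\in\langle X\rangle$.
- *MGS:* given $G$, find a smallest $X$ with $\langle X\rangle=G$. In the decision version, we are also given $d\le n$ and ask whether $d$ generators suffice.

### 2.2 Computational Complexity

We use the model of [CGLW25]. A predicate is in $\mathcal D$ if one deterministic machine with random access to its input decides it in $\mathrm{polylog}(n)$ time and $O(\log n)$ space. The machine finds the orders of the tables by binary search, with $O(\log n)$ queries.

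The prefixes $\exists^{\log^i n}$ and $\forall^{\log^i n}$ quantify over strings of $O(\log^i n)$ bits. These strings become part of the read-only input. If some of them fail to encode objects of the intended type, the outermost such string decides the answer: we reject if it is existential, and accept if it is universal.

Circuits consist of unbounded fan-in AND and OR gates over input literals. The class $\mathsf{quasiAC}^0$ allows constant depth and size $2^{\mathrm{polylog}(n)}$. We use two standard facts.

**Fact 2.1.** *A subproduct of a sequence of length $O(\log n)$ can be evaluated in $\mathrm{polylog}(n)$ time and $O(\log n)$ space, reading $O(\log^2 n)$ bits of the table.*

*Proof.* Multiply from left to right, keeping only the current position and product. Each step computes one $O(\log n)$-bit address and reads one table entry. ∎

**Fact 2.2.** *Suppose a deterministic procedure reads at most $q$ input bits on every input. Then the predicate it decides has a DNF with at most $2^q$ terms and a CNF with at most $2^q$ clauses, both of width at most $q$.*

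*Proof.* There are at most $2^q$ runs, each described by a conjunction of at most $q$ literals. Take the OR of the accepting runs, or the AND of the negations of the rejecting runs. ∎

To turn a quantified sentence into a circuit, replace each $\exists$ block by an OR and each $\forall$ block by an AND. Then apply Fact 2.2 for each fixed value of the quantified strings.

## 3 Quasigroup Isomorphism

This section proves Theorem 1.1. Let $Q$ be a quasigroup of order $m$, and let $K\subseteq Q$. Call $y\in Q$ *good for $K$* if $|K\cap Ky|\le |K|^2/m$.

**Lemma 3.1** (Squaring Lemma).

*(a) For every $K\subseteq Q$, some $y\in Q$ is good for $K$.*

*(b) Let $K_0,\dots,K_\ell$ be nonempty subsets of $Q$, where $\ell\ge 2\log m$. Suppose each $K_{i+1}$ contains $K_i\cup K_iy_i$ for some $y_i$ that is good for $K_i$. Then $K_\ell=Q$.*

*Proof.* (a) The number $|K\cap Ky|$ counts the pairs $(u,v)\in K\times K$ with $uy=v$. Each pair is counted for exactly one $y$, so the average over $y\in Q$ is $|K|^2/m$.

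(b) Put $\delta_i=1-|K_i|/m$. Since $|K_iy_i|=|K_i|$, we have $|K_{i+1}|\ge 2|K_i|-|K_i|^2/m$, which says that $\delta_{i+1}\le\delta_i^2$. The number of elements outside $K_\ell$ is therefore at most $m(1-1/m)^{m^2}\le me^{-m}<1$. ∎

From now on, fix $\ell=\lceil 2\log n\rceil$. In a quasigroup $G$ of order $n$, start with any one-term sequence, and $\ell$ times append an element that is good for the current cube. By Lemma 3.1,
$$G\text{ is the cube of a sequence of length }\ell+1. \tag{2}$$

The next lemma is a one-sided form of the isomorphism criterion in [CTW13].

**Lemma 3.2.** *Let $G$ and $H$ be quasigroups of the same order. Let $(g_\alpha)$ and $(h_\alpha)$ be families in $G$ and $H$ with the same indices, such that every element of $G$ is some $g_\alpha$. If*
$$g_\alpha g_\beta=g_\gamma\iff h_\alpha h_\beta=h_\gamma\qquad\text{for all }\alpha,\beta,\gamma,$$
*then $G\cong H$.*

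*Proof.* For each $x\in G$, choose $\alpha$ with $g_\alpha=x$ and set $\varphi(x)=h_\alpha$. Then $xy=w$ holds exactly when $\varphi(x)\varphi(y)=\varphi(w)$. In particular, $\varphi$ is a homomorphism. Suppose $\varphi(w)=\varphi(w')$, and write $w=xy$. Then $\varphi(x)\varphi(y)=\varphi(w')$, so $w'=xy=w$. Thus $\varphi$ is injective, and hence bijective. ∎

*Proof of Theorem 1.1.* The verifier rejects if the two orders differ. Otherwise, we claim that $G\cong H$ if and only if
$$\exists\, g\in G^{\ell+1},\,h\in H^{\ell+1}\quad\forall\, x\in G,\ I,J,L\quad\exists\, M:\qquad g_M=x\ \ \wedge\ \ \big(g_Ig_J=g_L\iff h_Ih_J=h_L\big).$$
Given an isomorphism, take $g$ from (2) and let $h$ be its image. The converse is Lemma 3.2, applied to the families of subproducts.

The three quantifier blocks have $O(\log^2 n)$, $O(\log n)$, and $O(\log n)$ bits. The predicate involves seven subproducts and two further multiplications. By Fact 2.1, it is in $\mathcal D$ and reads $O(\log^2 n)$ bits of the tables.

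For fixed values of the quantified strings, Fact 2.2 gives a DNF of size $n^{O(\log n)}$. Its top gate merges with the OR over $M$. The result is an OR–AND–OR–AND circuit of size $n^{O(\log n)}$. ∎

## 4 Membership and Minimum Generating Set

For Theorem 1.2, the terms of the sequence must come with evidence that they lie in $\langle X\rangle$. Call a term $z_i$ of a sequence $z$ *forced* if
$$z_I=z_J\quad\text{for some index sets with }\max J<\max I=i.$$
An *$X$-sequence* is a sequence in which every term lies in $X$ or is forced. Put $k=3\ell+1$.

**Lemma 4.1.** *Let $X$ be a nonempty subset of a quasigroup $G$ of order $n$.*

*(a) The cube of every $X$-sequence is contained in $\langle X\rangle$.*

*(b) Some $X$-sequence of length $k$ has cube equal to $\langle X\rangle$.*

*Proof.* (a) A forced term satisfies $z_i=v$ or $uz_i=v$, where $u$ and $v$ are subproducts of earlier terms. By induction and (1), all terms lie in $\langle X\rangle$. Hence so do all subproducts.

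(b) We apply Lemma 3.1 inside $Q=\langle X\rangle$. Start with one element of $X$, and perform the following round $\ell$ times. Let $K\subseteq Q$ be the current cube, and let $B$ be the set of elements of $Q$ that are not good for $K$. By Lemma 3.1(a), $B\ne\langle X\rangle$. So $B$ either fails to contain $X$ or fails to be closed under multiplication.

- If some $y\in X$ is good, append $y$.
- Otherwise, there are $a,b\in B$ such that $y=ab$ is good. Append $a,b,y$. The terms $a$ and $b$ are forced, because $Ka$ and $Kb$ both meet $K$. The term $y$ is forced, because it is the product of the two preceding terms.

In both cases we still have an $X$-sequence, and its cube contains $K\cup Ky$ with $y$ good for $K$. By Lemma 3.1(b), the final cube is $Q$. The length is at most $3\ell+1$, and we pad it to $k$ with elements of $X$. ∎

*Proof of Theorem 1.2.* A *certified $X$-sequence* is an $X$-sequence of length $k$ together with a witness for each term. The witness is either a pointer to that element in $X$, or a pair $(I,J)$ showing that the term is forced. This takes $O(\log^2 n)$ bits in all. By Fact 2.1, the witnesses can be checked one after another in $\mathcal D$.

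(a) By Lemma 4.1, $x\in\langle X\rangle$ if and only if
$$\exists\ \text{a certified $X$-sequence } z\text{ and an index set }M:\quad z_M=x.$$
(If $X$ is empty, both sides are false, since a first term is never forced.)

(b) By Lemma 4.1 again, $X$ generates $G$ if and only if
$$\exists\ \text{a certified $X$-sequence } z\quad\forall\, x\in G\quad\exists\, M:\quad z_M=x. \tag{3}$$
By (2), a minimum generating set has at most $k$ elements. So it suffices to guess a list $X$ of at most $\min(d,k)$ elements in the first block of (3). This costs $O(\log^2 n)$ more bits.

(c) Order the $n^{O(\log n)}$ lists of at most $k$ elements by length, and then lexicographically. We output the first list that satisfies (3). Exhaustive search over the lists and the quantified strings takes space $O(\log^2 n)$.

For a circuit, evaluate (3) for all lists in parallel, each in $\mathsf{quasiAC}^0$. Select a list if it passes and all earlier lists fail. Each output bit is then an OR of selection bits. ∎

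## 5 Circuits of Depth Three

We now prove Theorem 1.3. The innermost quantifier in Sections 3 and 4 only serves to show that a cube is large. We can show this with a universal quantifier instead: if no element has too many representations, then many elements must be represented.

Let $t$ be the least integer with $2^t\ge 2n\lceil\log n\rceil$, and put $\lambda=2^t/n$. Then $\lambda\ge2\log n$, and both $t$ and $\lambda$ are $O(\log n)$. For a sequence $g$ in a quasigroup $G$ of order $n$, let
$$r_g(x)=\big|\{I: 1\in I,\ g_I=x\}\big|.$$
If $g$ has length $t+1$, then $r_g$ has average $\lambda$. Call such a sequence *balanced* if $r_g(x)<2\lambda$ for every $x\in G$.

**Lemma 5.1.**

*(a) If $g$ is balanced, then every element of $G$ has the form $g_Ig_J$.*

*(b) A balanced sequence exists.*

*Proof.* (a) The values of $r_g$ sum to $\lambda n$ and are less than $2\lambda$. So the cube $K$ of $g$ has more than $n/2$ elements. Fix $x\in G$. As $u$ ranges over $K$, the solutions $v$ of $uv=x$ are distinct. There are more than $n/2$ of them, so one lies in $K$.

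(b) Define $\Phi(g)=\frac1n\sum_{x\in G}2^{r_g(x)}$. A one-term sequence has $\Phi=1+1/n$. After appending $y$ to $g$, the element $uy$ has $r_g(u)+r_g(uy)$ representations. Therefore
$$\frac1n\sum_{y\in G}\Phi(g,y)=\frac1{n^2}\sum_{u\in G}\sum_{y\in G}2^{r_g(u)}\,2^{r_g(uy)}=\Phi(g)^2 .$$
So some $y$ satisfies $\Phi(g,y)\le\Phi(g)^2$. After $t$ such steps, $\Phi(g)\le(1+1/n)^{2^t}\le e^{\lambda}$. For every $x$ we then have $2^{r_g(x)}\le ne^\lambda$, and hence
$$r_g(x)\le\log n+\lambda\log e\le\left(\tfrac12+\log e\right)\lambda<2\lambda. \qquad ∎$$

*Proof of Theorem 1.3.* Put $s=\lceil2\lambda\rceil=O(\log n)$. A sequence of length $t+1$ is balanced exactly when no $s$ distinct index sets containing $1$ have the same subproduct. By Fact 2.1, this is a $\forall^{\log^2 n}\mathcal D$ condition.

For isomorphism, reject if the orders differ, and otherwise guess $g\in G^{t+1}$ and $h\in H^{t+1}$. In a single universal block, check two things:

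- the sequence $g$ is balanced;
- the families $(g_Ig_J)$ and $(h_Ih_J)$, indexed by pairs $(I,J)$, satisfy the equivalence in Lemma 3.2.

If both checks pass, then $G\cong H$ by Lemmas 5.1(a) and 3.2. Conversely, if $G\cong H$, take $g$ from Lemma 5.1(b) and let $h$ be its image under an isomorphism.

For MGS, guess a list $X$ of at most $\min(d,k)$ elements, a certified $X$-sequence $z$, a sequence $g\in G^{t+1}$, and index sets $M_1,\dots,M_{t+1}$. Check that $g_j=z_{M_j}$ for all $j$, and that $g$ is balanced. If the checks pass, then every $g_j$ lies in $\langle X\rangle$ by Lemma 4.1(a), so $\langle X\rangle=G$ by Lemma 5.1(a). Conversely, if $X$ generates $G$, then Lemmas 4.1(b) and 5.1(b) supply the remaining guesses.

Each predicate evaluates $O(\log n)$ subproducts, and so reads $O(\log^3 n)$ input bits. Take its CNF from Fact 2.2, and merge the top gate with the universal block. This gives an OR–AND–OR circuit of size $2^{O(\log^3 n)}$ and bottom fan-in $O(\log^3 n)$. ∎

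## 6 Conclusion

The constant-depth bounds for Isomorphism, Membership, and MGS all follow from counting the solutions of $uy=v$. Theorems 1.1 and 1.3 trade size against depth, and we do not know whether this is necessary.

**Question 6.1.** Does Quasigroup Isomorphism have depth-3 circuits of size $n^{O(\log n)}$?

In our construction, only the test for balance exceeds this size.
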